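\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Spin}{Spin}

\title[Almost Lagrangian Fibrations on Hyperk\"ahler Sixfolds]
{Hyperk\"ahler Sixfolds with an Almost\\Lagrangian Fibration Are Not Rigid}
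\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a compact irreducible hyperk\"ahler sixfold has $b_2\ge4$ as soon as an open subset of almost full volume is fibered by almost holomorphic Lagrangian submanifolds with almost constant density. The constants are absolute, and nothing is assumed about the singular fibers, the monodromy, or the Beauville--Bogomolov--Fujiki lattice. In particular, sixfolds with $b_2=3$ cannot undergo semi-flat collapse, even when their topological type varies. This reduces their finiteness to a weak metric SYZ statement, which we do not prove. The argument combines a Hodge index theorem for exact forms of middle degree with an inequality for the second Chern class.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:introduction}

By an \emph{IHS manifold} we mean a simply connected compact K\"ahler manifold $X$ whose holomorphic two-forms are the multiples of one symplectic form. We write $2n$ for its complex dimension and equip it with a hyperk\"ahler structure $(g,I,J,K)$ of \emph{volume one}, where $I$ is the given complex structure. We set $\omega=\omega_I$ and $\sigma=\omega_J+i\omega_K$. We call $X$ \emph{rigid} if $b_2(X)=3$, because the metric then has no hyperk\"ahler deformations other than scaling.

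No rigid IHS manifold is known. In dimension six, Fu, Wang, Wang, and Zheng~\cite[Theorem~1.1]{FWWZ} proved $3\le b_2\le23$, and the sixfolds with $b_2=23$ are of $\mathrm{K3}^{[3]}$ type by~\cite[Theorem~1.1]{FWZ}. When $b_2\ge5$, the Beauville--Bogomolov--Fujiki (BBF) lattice contains an isotropic vector. The SYZ theorem of Engel--Mauri~\cite{EM} and OpenAI~\cite{OAI}, together with~\cite{EFGMS}, then gives finitely many deformation types in each dimension. A classification in this range has been announced in~\cite{Report}. These methods do not apply when $b_2=3$, since the lattice is positive definite.

For rigid manifolds, finiteness is a question about collapsing. By~\cite[Theorem~1.8]{NC}, compact K\"ahler manifolds of fixed dimension, with Ricci curvature and volume bounded below and diameter bounded above, form finitely many deformation classes. Thus infinitely many rigid deformation types would give a sequence of metrics of volume one and unbounded diameter. One expects such a sequence to be fibered, on most of its volume, by almost Lagrangian tori. We formalize this as follows.

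\begin{definition}
A \emph{Lagrangian element} at $p\in X$ is the volume form, with the complex orientation, of the orthogonal complement of a complex Lagrangian subspace of $(T_pX,I,\sigma)$. It is a real $(n,n)$-covector of norm one. A \emph{Lagrangian field} is a measurable $2n$-form whose values are Lagrangian elements.
\end{definition}

\begin{definition}\label{def:fibration}
An \emph{$\varepsilon$-Lagrangian fibration} on $X$ is a proper $C^\infty$ submersion $\pi\colon U\to B$, from an open subset of $X$ onto a real $2n$-manifold with a volume form $\mu$, such that
\begin{enumerate}
  \item[\textup{(i)}] $\vol(X\setminus U)<\varepsilon^2$;
  \item[\textup{(ii)}] at every point of $U$, the form $\pi^*\mu$ is within distance $\varepsilon$ of a Lagrangian element.
\end{enumerate}
The base $B$ may be noncompact and disconnected.
\end{definition}

The model is semi-flat collapse. If the fibers of a holomorphic Lagrangian fibration are shrunk, the Ricci-flat metrics approach semi-flat metrics away from the singular fibers~\cite{GW,GTZ,TWY}, and the definition is eventually satisfied for every $\varepsilon>0$. Asking for a fibration only on most of the volume follows the weak metric SYZ conjecture as formulated by Li~\cite{Li}.

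Our main result is that such a fibration forces the metric to have moduli.

\begin{theorem}\label{thm:main}
Let $X$ be an IHS sixfold with an $\varepsilon$-Lagrangian fibration, where $\varepsilon\le1/2000$. Then
\begin{equation}
  b_2(X)\ge4.
\end{equation}
\end{theorem}

It is a consequence of a statement about closed forms, in which no fibration appears. Here and below, $\|\cdot\|$ is the $L^2$ norm.

\begin{theorem}\label{thm:forms}
Let $X$ be an IHS sixfold with $b_2(X)=3$, and let $\eta$ be a closed real six-form with $\int_Xc_2(X)\,\omega\,\eta\le0$. Then every Lagrangian field $\xi$ satisfies
\begin{equation}
  \|\eta-\xi\|>10^{-3}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:finite}
The following statements are equivalent.
\begin{enumerate}
  \item[\textup{(i)}] IHS sixfolds with $b_2=3$ form finitely many deformation types.
  \item[\textup{(ii)}] Every IHS sixfold with $b_2=3$ and sufficiently large diameter has a $1/2000$-Lagrangian fibration after a hyperk\"ahler rotation.
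\end{enumerate}
\end{corollary}

These results fall short of the finiteness conjecture in dimension six. We do not prove statement~(ii), and we obtain nothing for $b_2=4$. What we show is that, for rigid sixfolds, it suffices to understand a collapse on most of its volume, with no analysis of the singular part.

For an exact holomorphic Lagrangian torus, Greb--Lehn--Rollenske~\cite{GLR} and Hwang--Weiss~\cite{HW} construct an almost holomorphic Lagrangian fibration in every dimension. Engel and Mauri~\cite{EM} obtain such a torus from the metric SYZ conjecture, starting from an isotropic class. In our setting a fiber $F$ cannot be perturbed to an exact one unless $[\sigma]|_F=0$ after a hyperk\"ahler rotation. Definition~\ref{def:fibration} only makes this class small, and without a bound on the lattice $H^2(X,\Z)$ a small period need not vanish. We therefore work with all the fibers at once.

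To prove Theorem~\ref{thm:forms}, we use Verbitsky's action of $\Spin(5)$ on differential forms. A Lagrangian field splits under this action as $\xi=\xi_0+\xi_1+\xi_2+\xi_3$, with
\[
  \bigl(\|\xi_0\|^2,\|\xi_1\|^2,\|\xi_2\|^2,\|\xi_3\|^2\bigr)=\Bigl(\frac15,\frac37,\frac3{10},\frac1{14}\Bigr).
\]
Suppose for simplicity that $\xi=\eta$ is closed. The component $\xi_3$ is parallel, and if $b_2=3$ then $\xi_2$ has no harmonic part. Our Hodge index theorem for exact forms then forces the nonharmonic part of $\xi_1$ to have squared norm at least $3/8$. This leaves at most $3/56$ for its harmonic part. On the other hand, the condition on $c_2$ requires at least $9/140$. The gap between these two numbers absorbs the error terms.

\medskip
\noindent\textbf{Earlier ideas used in the proof.}
The $\mathfrak{so}(5)$ action is due to Verbitsky~\cite{Ver90}. Its extension by eight differential operators is the supersymmetry algebra of~\cite{FKS}, and the decomposition of the nonzero eigenspaces in Section~\ref{sec:exact} is the usual construction of massive multiplets. The estimate in Section~\ref{sec:chern} uses Kapranov's description~\cite{Kapranov} of Rozansky--Witten classes, in the spirit of~\cite{HS,Guan}. Upper bounds of this kind on the Fujiki constant of $c_2^2$ occur as hypotheses in the work of Sawon~\cite{Sawon} and Beckmann--Song~\cite{BS}; we include a proof of the one we need.

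\medskip
\noindent\textbf{Structure of the paper.}
Section~\ref{sec:spherical} computes the components of a Lagrangian field.
Section~\ref{sec:exact} proves the Hodge index theorem for exact forms, in every dimension, together with a stable version.
Section~\ref{sec:chern} bounds the second Chern class and applies the bound to harmonic forms.
Section~\ref{sec:proofs} proves Theorems~\ref{thm:main} and~\ref{thm:forms} and Corollary~\ref{cor:finite}.

\section{Spherical Functions of Middle-Degree Forms}\label{sec:spherical}

We attach a polynomial to each form of Lagrangian type and compute it for a Lagrangian field. In this section and the next, $X$ is an IHS manifold of arbitrary dimension $2n$, and forms have complex coefficients.

Write $L_a$ for exterior multiplication by a form $a$, and $\Lambda_a$ for its adjoint. By~\cite{Ver90}, the operators $L_a,\Lambda_a$ with $a\in\{\omega_I,\omega_J,\omega_K\}$ generate a complex Lie algebra $\mathfrak g\simeq\mathfrak{so}(5,\C)$, which commutes with the Hodge Laplacian $\Delta$. Its skew-Hermitian elements integrate to a pointwise unitary action of $G=\Spin(5)$.

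The pairs $(L_\sigma,\Lambda_\sigma)$ and $(L_{\bar\sigma},\Lambda_{\bar\sigma})$ generate two commuting copies of $\mathfrak{sl}_2$, whose Cartan elements act on $(p,q)$-forms by $p-n$ and $q-n$. Let
\[
  H=SU(2)\times SU(2)=\Spin(4)\subset G
\]
be the corresponding subgroup. A form $\zeta$ is $H$-invariant exactly when it has type $(n,n)$ and $\sigma\wedge\zeta=\bar\sigma\wedge\zeta=0$.

The irreducible representations of $G$ with a nonzero $H$-fixed vector are the spaces $V_k$ of spherical harmonics of degree $k$ on $G/H=S^4$. The element $\mathsf h=\frac12(\deg-2n)$ of $\mathfrak g$ has eigenvalues $-k,\ldots,k$ on $V_k$. Hence a copy of $V_k$ in the exterior algebra starts in degree $2n-2k$. In particular, only $k\le n$ occurs, and $V_n$ occurs exactly once at each point, as the module generated by $1$.

For $n=1$, the module $V_1$ is spanned by $1,\omega_I,\omega_J,\omega_K$, and the volume form. Its unit $H$-fixed vector is $e=\omega/|\omega|$. We use it to define a function on $G$,
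\[
  x(\gamma)=\langle\gamma e,e\rangle\in[-1,1].
\]
The matrix coefficient of a unit $H$-fixed vector of $V_k$ is $C_k(x)$, where the normalized Gegenbauer polynomials $C_k$ are determined by $C_0=1$ and
\begin{equation}\label{eq:recurrence}
  xC_k=\frac{k+3}{2k+3}\,C_{k+1}+\frac{k}{2k+3}\,C_{k-1}.
\end{equation}
Thus $C_1=x$, $C_2=(5x^2-1)/4$, and $C_3=(7x^3-3x)/4$.

\begin{definition}
Let $\zeta$ be an $H$-invariant $L^2$ form, and let $\zeta_k$ be its $V_k$-isotypic component. The \emph{spherical function} of $\zeta$ is the polynomial
\begin{equation}
  \Psi_\zeta=\sum_{k=0}^n\|\zeta_k\|^2\,C_k.
\end{equation}
Equivalently, $\langle\gamma\zeta,\zeta\rangle_{L^2}=\Psi_\zeta(x(\gamma))$ for all $\gamma\in G$.
\end{definition}

We write $\zeta^h$ for the harmonic projection of $\zeta$, and $\zeta^\perp=\zeta-\zeta^h$. Both operations commute with $G$.

\begin{lemma}\label{lem:field}
A Lagrangian field $\xi$ is $H$-invariant, its component $\xi_n$ is parallel, and $\Psi_\xi=2^{-n}(1+x)^n$. For $n=3$, this reads
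\begin{equation}\label{eq:fieldnorms}
  \Psi_\xi=\frac15\,C_0+\frac37\,C_1+\frac3{10}\,C_2+\frac1{14}\,C_3.
\end{equation}
\end{lemma}
\begin{proof}
A unitary basis of a complex Lagrangian subspace splits $T_pX$ into $n$ orthogonal quaternionic lines. The exterior algebra is the tensor product of the exterior algebras of these lines, with the diagonal action of $G$. Under this identification, $\xi(p)$ is a product of $n$ Lagrangian elements.

On one quaternionic line, a Lagrangian element has the form $(\omega+\beta)/2$, where $\beta$ is anti-self-dual and $|\beta|=|\omega|$. The form $\beta$ is annihilated by all $L_a$ and $\Lambda_a$, so it is $G$-invariant. Each factor is therefore $H$-invariant, with matrix coefficient $(1+x)/2$. Multiplying and integrating over $X$ gives $\Psi_\xi$, and expanding in the $C_k$ gives~\eqref{eq:fieldnorms}.

Finally, $\xi_n$ is a function times a parallel form spanning the $H$-fixed line of $V_n$. Since $\omega^n\in V_n$, we have $\langle\xi_n,\omega^n\rangle=\langle\xi,\omega^n\rangle=n!$ at every point. Hence the function is constant.
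\end{proof}

\begin{lemma}\label{lem:rigid}
If $b_2(X)=3$, then $V_{n-1}$ does not occur in the space of harmonic forms.
\end{lemma}
\begin{proof}
A copy of $V_{n-1}$ contains a nonzero two-form. If $b_2(X)=3$, all harmonic two-forms are combinations of $\omega_I,\omega_J,\omega_K$, and these lie in $V_n$.
\end{proof}

\section{A Hodge Index Theorem for Exact Forms}\label{sec:exact}

We show that the norms of the components of an exact $H$-invariant form satisfy universal inequalities. They do not involve the eigenvalues of $\Delta$, which is why they remain useful under collapse.

Let $d_I,d_J,d_K$ be the conjugates of $d$ by the three complex structures, and set $d_1=d$. These four operators anticommute, and
\[
  d_ad_b^*+d_b^*d_a=\delta_{ab}\Delta.
\]
By the K\"ahler identities, the eight-dimensional complex span $\Sigma$ of the $d_a$ and $d_a^*$ is stable under commutators with $\mathfrak g$; see~\cite{FKS}. Thus
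\begin{equation}\label{eq:clifford}
  DD'+D'D=b(D,D')\,\Delta,\qquad D,D'\in\Sigma,
\end{equation}
where $b$ is a $G$-invariant symmetric bilinear form and $b(D,D^*)>0$ for $D\ne0$.

Let $N\subset\Sigma$ be the $H$-submodule generated by $\partial$ and $\bar\partial$. Both operators commute with $L_\sigma$ and $L_{\bar\sigma}$, so they are highest-weight vectors, of weights $(1,0)$ and $(0,1)$. Hence $N$ is the sum of the standard representations of the two factors of $H$. This module has no nonzero invariant symmetric bilinear form. Consequently $N$ is a maximal isotropic subspace of $(\Sigma,b)$.

\begin{theorem}\label{thm:index}
Let $\zeta$ be a closed $H$-invariant $L^2$ form with $\zeta^h=0$. Then
\begin{equation}
  \Psi_\zeta=(1+x)\sum_{k=0}^{n-1}p_kC_k,\qquad\text{with all }p_k\ge0.
\end{equation}
In particular, for $n=3$,
\begin{equation}\label{eq:index}
  25\,\|\zeta_2\|^2\le20\,\|\zeta_1\|^2+27\,\|\zeta_3\|^2.
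\end{equation}
\end{theorem}
\begin{proof}
The spectral projections of $\Delta$ commute with $G$ and $d$, and $\Psi_\zeta$ is the sum of the spherical functions of the spectral components. We may therefore assume that $\zeta$ belongs to the space $\mathcal E$ of eigenforms, of all degrees, for one eigenvalue $\lambda>0$.

By~\eqref{eq:clifford}, the operators $\lambda^{-1/2}D$ make $\mathcal E$ a module over the Clifford algebra of $(\Sigma,b)$, compatibly with adjoints. Thus $\mathcal E=S\otimes M$ as Hermitian spaces, where $S$ is the sixteen-dimensional spin module and $\Sigma$ acts on the first factor. Since $G$ is simply connected, its action on $\Sigma$ lifts to a unitary action on $S$. The two actions of an element of $G$, on $\mathcal E$ and on the factor $S$, differ by an operator commuting with $\Sigma$. Hence $G$ acts diagonally on $S\otimes M$, for a unitary representation on $M$.

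The common kernel of $N$ on $S$ is a line, spanned by a unit vector $s$. The semisimple group $H$ preserves this line, so it fixes $s$. Since $\zeta$ is closed and of pure type, it is annihilated by $\partial$ and $\bar\partial$. By $H$-invariance it is annihilated by $N$. Therefore $\zeta=s\otimes m$, where $m$ is $H$-invariant, and
\begin{equation}\label{eq:product}
  \Psi_\zeta(x(\gamma))=\langle\gamma s,s\rangle\sum_k|m_k|^2\,C_k(x(\gamma)).
\end{equation}

We claim that $\langle\gamma s,s\rangle=(1+x(\gamma))/2$. On $\Sigma$, the element $\mathsf h$ has eigenvalues $\pm\frac12$, each with multiplicity four. Its eigenvalues on $S$ therefore lie in $[-1,1]$. Only $V_0$ and $V_1$ can contribute to $s$, so its matrix coefficient is an affine function of $x$, equal to one at $x=1$.

Now consider
\[
  w=\exp\bigl(\tfrac\pi2(L_\omega-\Lambda_\omega)\bigr)\in G.
\]
It sends $e\in V_1$ to $-e$, so $x(w)=-1$. It conjugates $d$ to $\pm[\Lambda_\omega,d]=\pm d_I^*$, so $ws$ is annihilated by $d_I^*$. The vector $s$ is annihilated by $d_I\in N$, and~\eqref{eq:clifford} shows that it lies in the image of $d_I$. Hence $\langle ws,s\rangle=0$, which proves the claim.

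Since $\deg\Psi_\zeta\le n$, formula~\eqref{eq:product} gives the first assertion. For $n=3$, the recurrence~\eqref{eq:recurrence} yields
\[
  \|\zeta_3\|^2=\frac57p_2,\qquad
  \|\zeta_2\|^2=p_2+\frac45p_1,\qquad
  \|\zeta_1\|^2=\frac27p_2+p_1+p_0.
\]
Thus $20\|\zeta_1\|^2-25\|\zeta_2\|^2+27\|\zeta_3\|^2=20p_0\ge0$.
\end{proof}

\begin{corollary}\label{cor:stable}
Let $n=3$, and let $\xi$ be an $H$-invariant $L^2$ form at distance at most $\delta$ from a closed form. Then
\begin{equation}\label{eq:stable}
  \frac{\sqrt5}{2}\,\|\xi_2^\perp\|\le\Bigl(\|\xi_1^\perp\|^2+\frac{27}{20}\|\xi_3^\perp\|^2\Bigr)^{1/2}+5\delta.
\end{equation}
\end{corollary}
\begin{proof}
Let $D_1=\sqrt2\,\partial$ and $D_2=\sqrt2\,\bar\partial$. Let $D_3,D_4$ be their conjugates by an element of $H$ that reverses both weights. These operators have distinct bidegrees and form a basis of $N$ with $b(D_i,D_j^*)=\delta_{ij}$. On the orthogonal complement of the harmonic forms, the bounded operators $a_i=D_i\Delta^{-1/2}$ satisfy
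\[
  a_ia_j+a_ja_i=0,\qquad a_ia_j^*+a_j^*a_i=\delta_{ij}.
\]
Hence the $a_i^*a_i$ are commuting orthogonal projections. The projection $\Pi$ onto their common kernel satisfies $1-\Pi\le\sum_ia_i^*a_i$. It commutes with $H$, because $N$ is $H$-stable.

The distance from $\xi$ to the closed forms is $\|d\Delta^{-1/2}\xi^\perp\|$. Since $\xi$ has pure type,
\[
  \|a_1\xi^\perp\|^2+\|a_2\xi^\perp\|^2=2\,\|d\Delta^{-1/2}\xi^\perp\|^2\le2\delta^2.
\]
By $H$-invariance, the same bound holds for $a_3$ and $a_4$. Thus $\zeta=\Pi\xi^\perp$ satisfies $\|\zeta-\xi^\perp\|\le2\delta$, and Theorem~\ref{thm:index} applies to it. Taking square roots in~\eqref{eq:index} and using the triangle inequality gives~\eqref{eq:stable}, since $2\bigl(\sqrt{5/4}+\sqrt{27/20}\bigr)<5$.
\end{proof}

\section{The Second Chern Class}\label{sec:chern}

We bound the square of $c_2$ from above. For a rigid sixfold, this gives a lower bound for the harmonic part of $\xi_1$. From now on $n=3$, and $c_2=c_2(X)$.

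We use the generalized Fujiki relations~\cite[Theorem~2.1]{BS}: for $0\le k\le3$, the function $h\mapsto\int_Xc_2^k\,h^{6-2k}$ on $H^2(X,\R)$ is a constant multiple of the $(3-k)$-th power of the BBF form. We also recall that $\int_Xc_2\,\omega^4>0$, because $g$ is Ricci-flat and not flat.

\begin{proposition}\label{prop:c2}
Every IHS sixfold satisfies
\begin{equation}\label{eq:c2}
  \int_Xc_2^2\,\omega^2\cdot\int_X\omega^6\le\frac{100}{63}\Bigl(\int_Xc_2\,\omega^4\Bigr)^2.
\end{equation}
\end{proposition}
\begin{proof}
Set $E=\Omega_X^1$. We use symplectic frames, in which both $\sigma_{ab}$ and $\sigma^{ab}$ denote the standard symplectic matrix. Contraction with $\sigma^{ab}$ in each index defines symmetric complex bilinear forms $(\ ,\ )$ on $E^{\otimes2}$ and $E^{\otimes4}$. For Dolbeault classes of degree two, they take values in $H^4(X,\mathcal O_X)=\C[\bar\sigma]^2$, which we identify with $\C$.

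After lowering an index, the Atiyah class is represented by a form $\alpha_{abc}\in A^{0,1}(\Sym^3E)$ given by the curvature. Set
\[
  P_{ab,cd}=\sigma^{ef}\,\alpha_{abe}\wedge\alpha_{cdf},
  \qquad
  T_{ac}=\sigma^{bd}P_{ab,cd}.
\]
The class of $T$ in $H^2(X,\Omega_X^2)$ is a nonzero multiple of $c_2$. The form $P$ takes values in $\Sym^2(\Sym^2E)=\Sym^4E\oplus\mathcal C$, where $\mathcal C$ is the kernel of total symmetrization. By the Jacobi identity for the Atiyah class~\cite{Kapranov}, its component in $\Sym^4E$ is $\bar\partial$-exact. Thus $[P]\in H^2(X,\mathcal C)$.

The expressions $(P,P)$ and $(T,T)$ are the same contraction of four copies of $\alpha$, with the middle two copies interchanged. Since $\alpha$ has odd degree,
\begin{equation}\label{eq:PP}
  (P,P)=-(T,T).
\end{equation}

The contraction $\kappa\colon\mathcal C\to\Lambda^2E$ defining $T$ has adjoint
\[
  (\kappa^*\beta)_{ab,cd}=\tfrac14\bigl(\beta_{ac}\sigma_{bd}+\beta_{ad}\sigma_{bc}+\beta_{bc}\sigma_{ad}+\beta_{bd}\sigma_{ac}\bigr).
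\]
Hence $\kappa\kappa^*\beta=2\beta+\frac14(\sigma^{bd}\beta_{bd})\sigma$. Its eigenvalues are $2$ on trace-free two-forms and $7/2$ on $\sigma$. Write $T=T'+T''$, where $T'$ is trace-free and $T''$ is a scalar $(0,2)$-form times $\sigma$. Let $W$ be the component of $P$ in $\ker\kappa\subset\mathcal C$. In cohomology,
\[
  (P,P)=(W,W)+\frac12(T',T')+\frac27(T'',T'').
\]
Together with~\eqref{eq:PP}, this gives
\begin{equation}\label{eq:WW}
  -(W,W)=\frac32(T',T')+\frac97(T'',T'').
\end{equation}

To determine the signs, let $j$ be the antilinear operation that applies $J$ to all arguments of a tensor and then conjugates. It fixes $\sigma$ and $\bar\sigma$. The curvature tensor is real and $J$-invariant, so after multiplying $\alpha$ by a constant we may assume $j\alpha=\alpha$. Then $j$ fixes $W$, $T'$, and $T''$. In particular, $[T'']$ is a real multiple of $[\sigma\bar\sigma]$. It is nonzero, since $T'\wedge\sigma^2=0$ and $\int_Xc_2(\sigma\bar\sigma)^2\ne0$. Thus $(T'',T'')>0$.

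On $(0,q)$-forms with values in a tensor bundle, the Dolbeault Laplacian commutes with $j$, $L_{\bar\sigma}$, and $\Lambda_{\bar\sigma}$; this is Verbitsky's Hodge theory for hyperholomorphic bundles~\cite{Ver96}. The bundle $\ker\kappa$ is associated with the irreducible representation of highest weight $(2,2,0)$ of the holonomy group $Sp(3)$. By the Bochner principle it has no nonzero holomorphic sections. The harmonic representative $W^h$ is therefore fixed by $j$ and annihilated by $\Lambda_{\bar\sigma}$.

The form $(\ ,\ )$ is positive definite on $j$-fixed tensors. At a point, write $W^h=\sum_iw_i\otimes f_i$, where the $f_i$ are $j$-fixed and orthonormal. Each $w_i$ is a $j$-fixed $(0,2)$-form, that is, a quaternionic Hermitian form. Its eigenvalues $r_1,r_2,r_3$ relative to $\bar\sigma$ are real and have sum zero. Hence
\[
  w_i^2\wedge\bar\sigma=-\tfrac16\bigl(r_1^2+r_2^2+r_3^2\bigr)\bar\sigma^3.
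\]
Integrating against $\sigma^3$ gives $(W,W)\le0$. By~\eqref{eq:WW}, $-(T',T')\le\frac67(T'',T'')$.

For a $(2,0)$-form $\beta=\beta'+\beta''$, decomposed in the same way, one has $6\,\beta^2\sigma=\bigl((\beta'',\beta'')-\frac12(\beta',\beta')\bigr)\sigma^3$. Consequently,
\[
  \frac{\int_Xc_2^2\,\sigma\bar\sigma\cdot\int_X(\sigma\bar\sigma)^3}{\bigl(\int_Xc_2(\sigma\bar\sigma)^2\bigr)^2}
  =1-\frac{(T',T')}{2(T'',T'')}\le\frac{10}{7}.
\]
Expanding the powers of $\sigma+\bar\sigma$ multiplies this ratio by $2\cdot20/6^2$. This proves~\eqref{eq:c2} with $\sigma+\bar\sigma$ in place of $\omega$, and the Fujiki relations give it for $\omega$.
\end{proof}

\begin{lemma}\label{lem:harmonic}
Assume $b_2(X)=3$. Let $\xi$ be a Lagrangian field and $\eta$ a closed real six-form, with $\|\eta-\xi\|\le\delta$ and $\int_Xc_2\,\omega\,\eta\le0$. Then
\begin{equation}
  \|\xi_1^h\|\ge\sqrt{9/140}-2\delta.
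\end{equation}
\end{lemma}
\begin{proof}
We identify cohomology classes with harmonic forms. Since $h^{1,1}(X)=1$, every $(2,2)$-class is the sum of a multiple of $\omega^2$ and a primitive class. By Weil's formula, the Hodge star is the identity on $\omega\cdot H^{2,2}(X,\R)$. Pairing with an element of this space is therefore the same for the intersection form and for the $L^2$ product.

Set
\[
  v=\int_X\omega^6,\qquad m=v^{-1/2}\int_Xc_2\,\omega^4>0,\qquad Q=\omega_I^2+\omega_J^2+\omega_K^2.
\]
The Fujiki relation gives $\int_XQ\omega^4=7v/5$ and $\int_XQ^2\omega^2=7v/3$. The harmonic forms in $V_3$ are the polynomials in $\omega_I,\omega_J,\omega_K$. The class $c_2$ is invariant under the unit quaternions, so its component in $V_3$ is a multiple of $Q$. Pairing with $\omega^4$, we find
\[
  c_2=\frac{5m}{7\sqrt v}\,Q+c',\qquad c'\perp V_3.
\]
Proposition~\ref{prop:c2} now gives
\begin{equation}\label{eq:c2norms}
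  \|c_2\,\omega\|^2\le\frac{100}{63}m^2,\qquad
  \|c'\omega\|^2=\|c_2\,\omega\|^2-\frac{25}{21}m^2\le\frac{25}{63}m^2.
\end{equation}

By Lemma~\ref{lem:field}, $\xi_3$ is a constant linear combination of $\omega^3$ and $Q\omega$. It is annihilated by $\sigma\bar\sigma=Q-\omega^2$ and pairs positively with $\omega^3$. Thus it is a positive multiple of $u=\omega^3-\frac37Q\omega$, for which
\[
  \int_Xu\,\omega^3=\int_Xu\,Q\omega=\frac{2v}{5},\qquad\|u\|^2=\frac{8v}{35}.
\]
Using $\|\xi_3\|^2=1/14$, we obtain
\[
  \langle c_2\,\omega,\xi_3\rangle=\sqrt{5/14}\;m\,\|\xi_3\|=\frac{\sqrt5}{14}\,m.
\]

By Lemma~\ref{lem:rigid}, $\xi^h=\xi_0^h+\xi_1^h+\xi_3$. The first summand is $G$-invariant, so $\omega\wedge\xi_0^h=0$. The second is orthogonal to $Q\omega$. Therefore
\[
  \frac{\sqrt5}{14}\,m-\|c'\omega\|\,\|\xi_1^h\|
  \le\langle c_2\,\omega,\xi^h\rangle
  =\int_Xc_2\,\omega\,\eta+\langle c_2\,\omega,\xi-\eta\rangle
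  \le\delta\,\|c_2\,\omega\|.
\]
Substituting~\eqref{eq:c2norms} and dividing by $5m/\sqrt{63}$ proves the lemma.
\end{proof}

\section{Almost Lagrangian Fibrations and Exclusion of \texorpdfstring{$b_2=3$}{b2 = 3}}\label{sec:proofs}

We compare the estimates of the two preceding sections, and then apply the result to the closed form defined by a fibration.

\begin{proof}[Proof of Theorem~\ref{thm:forms}]
Suppose that $\|\eta-\xi\|\le\delta=10^{-3}$. Lemma~\ref{lem:harmonic} gives
\[
  \|\xi_1^h\|\ge\sqrt{9/140}-0.002>\frac14.
\]
By Lemmas~\ref{lem:field} and~\ref{lem:rigid},
\[
  \xi_3^\perp=0,\qquad\|\xi_2^\perp\|^2=\frac3{10},\qquad
  \|\xi_1^\perp\|^2<\frac37-\frac1{16}=\frac{41}{112}.
\]
Corollary~\ref{cor:stable} then implies
\[
  0.612<\sqrt{3/8}\le\sqrt{41/112}+0.005<0.611,
\]
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\pi\colon U\to B$ and $\mu$ be as in Definition~\ref{def:fibration}. Choose a Lagrangian field $\xi$ with $|\pi^*\mu-\xi|\le\varepsilon$ on $U$, arbitrary on $X\setminus U$. Choose a compactly supported smooth function $\chi\colon B\to[0,1]$ such that $\pi^{-1}\{\chi=1\}$ has volume greater than $1-\varepsilon^2$. Since $\pi$ is proper,
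\[
  \eta=\pi^*(\chi\mu)
\]
extends by zero to a smooth closed form on $X$. We have $|\eta-\xi|\le\varepsilon$ on $\pi^{-1}\{\chi=1\}$, and $|\eta-\xi|\le1$ everywhere. Thus
\[
  \|\eta-\xi\|\le\sqrt2\,\varepsilon<10^{-3}.
\]

Let $F$ be a fiber of $\pi$, and set $\nu=\pi^*\mu$. The complex structure $J$ maps a complex Lagrangian subspace onto its orthogonal complement, so $|\xi\wedge J^*\xi|=1$. Hence $|\nu\wedge J^*\nu|\ge1-2\varepsilon-\varepsilon^2>0$ along $F$, which means that
\[
  TX|_F=TF\oplus J(TF).
\]
Both summands are isomorphic to the normal bundle of $F$, which is trivial. It follows that $c_2=-p_1(X)/2$ restricts to zero in $H^4(F,\R)$. Integration along the fibers gives $\int_Xc_2\,\omega\,\eta=0$. By Theorem~\ref{thm:forms}, $b_2(X)\ne3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
By Theorem~\ref{thm:main}, statement~(ii) holds if and only if the diameters of rigid sixfolds of volume one are uniformly bounded. Such a bound implies~(i) by~\cite[Theorem~1.8]{NC}, since the metrics are Ricci-flat.

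Conversely, a rigid sixfold has $h^{1,1}=1$, so it carries a unique Ricci-flat K\"ahler metric of volume one. Its Kuranishi space is one-dimensional and is locally the twistor family, along which the metric does not change. The diameter is therefore a deformation invariant, and~(i) implies that it is bounded.
\end{proof}

\begin{remark}
Theorem~\ref{thm:index} holds in every dimension, but the comparison above is special to $n=3$. For $n=4$, the polynomial $\Phi=(x^4+x^2+2x)/16$ is a nonnegative combination of the $C_k$ with no $C_3$ term, and
\[
  \frac{(1+x)^4}{16}-\Phi=(1+x)\,\frac{4x^2+x+1}{16}.
\]
The last factor is a positive combination of $C_0,C_1,C_2$. Thus $\Phi$ satisfies all the conditions that Sections~\ref{sec:spherical} and~\ref{sec:exact} impose on the harmonic part of a closed Lagrangian field on a rigid eightfold. We do not know whether Theorem~\ref{thm:main} extends to dimension eight.
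\end{remark}

\renewcommand{\bibliofont}{\small}
\end{document}
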